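\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\hat}{\widehat}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\beps}{\bar\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ql}{\mathrm{QL}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fM}{\mathfrak M}
\allowdisplaybreaks

\begin{document}

\title{Volatility prediction comparison without a fourth moment:\\ Nearly parametric rates and their optimality}
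\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Volatility predictors are usually compared through squared returns, which for many assets have infinite variance. If returns have tail index $2p\in(2,4)$, clipped and Huber proxies based on $T$ observations deviate at the rate $T^{-(1-1/p)}$, the best possible rate for a mean. In this work, we show that forecast comparison is not subject to this limit. We allow the volatility to depend arbitrarily on the past, and we let the innovations be i.i.d.\ with an unknown law. We construct a tuning-free proxy by linear programming, using all clipping levels at once. If the ratio of the volatility to the predictors has $m>p$ bounded empirical moments, the proxy recovers differences of optimally scaled quasi-likelihood losses within $(z/T)^{(m-1)/(2m-p)+o(1)}$ with probability $1-e^{-z}$. We prove that this exponent is minimax. For bounded ratios the exponent is $1/2$ whatever the tail index, and we find the second-order term with its sharp constant. For Student innovations with $\nu\in(2,4)$ degrees of freedom and $z\ge\log T$, the same proxy attains the exact minimax order $\sqrt{z/T}\,\{\log(T/z)\}^{2-\nu/2}$. Finally, we show that the slow rate returns if either the common innovation law or the optimal scaling is dropped.
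\end{abstract}

\section{Introduction}

Choosing between volatility predictors is a routine step in risk management. It is complicated by the fact that the target is never observed. \citet{HL06} and \citet{Pat11} identified the losses under which a conditionally unbiased proxy, such as the squared return, ranks predictors correctly in expectation. The mean squared error (MSE) and the quasi-likelihood loss (QL) are the main examples. \citet{WAZ21} pointed out that a user has only one finite sample, so that the deviation of the proxy matters as much as its mean. Building on \citet{Cat12} and \citet{SZF20}, they proposed clipped and Huber proxies with deviation of order $\sqrt{z/T}$ at confidence $1-e^{-z}$. Their guarantees for the empirical loss require a smooth volatility path that does not react to past returns, and a finite fourth moment. They left GARCH-type dependence as an open question.

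The fourth moment is the most serious of these conditions. Estimated tail indices of asset returns are typically near three \citep{Gab09}. When the tail index is $2p<4$, the mean of the squared returns cannot be estimated faster than $(z/T)^{1-1/p}$ \citep{BCL13,DLLO16}. For tail index three this is $T^{-1/3}$. The consequences for forecast evaluation are severe. \citet{FMP26} show that the statistic of \citet{DM95} has a non-Gaussian limit when loss differences have infinite variance. They restore the level of the test by subsampling, but the underlying average still converges slowly.

A similar slowdown affects the Gaussian quasi-likelihood estimator of a GARCH model \citep{HY03}. There it can be removed, up to a scale parameter, by changing the criterion \citep{PY03,FQX14}, or nearly removed by trimming \citep{Hil15}. These results concern correctly specified models, for which many criteria share one minimizer. In a forecast comparison every predictor may be wrong. Replacing QL by a criterion with lighter tails then changes the quantity being estimated, and it can change the winner.

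In this work, we keep the loss and still obtain nearly parametric accuracy. We use two features of the problem. Firstly, standard GARCH and stochastic volatility models have i.i.d.\ innovations, so that one unknown noise law multiplies the volatility at every date. Secondly, predictors are often compared after optimal rescaling, as in the empirical study of \citet{WAZ21}. We need neither smoothness, stationarity nor mixing of the volatility. Our main result is the minimax deviation for the difference of optimally scaled QL losses. It depends on the number $m$ of bounded empirical moments of the ratio between the volatility and the predictors:
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\hline
Innovations & Ratio & Minimax deviation\\
\hline
tail index $2p\in(2,4)$ & $p<m<\infty$ & $(z/T)^{\frac{m-1}{2m-p}+o(1)}$\\
tail index $2p\in(2,4)$ & bounded & $(z/T)^{\frac12-\frac{2-p+o(1)}{2p\log\log(T/z)}}$\\
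Student, $\nu\in(2,4)$, with $z\ge\log T$ & bounded & $\asymp\sqrt{z/T}\,\{\log(T/z)\}^{2-\nu/2}$\\
\hline
\end{tabular}
\end{center}
The exponent in the first row exceeds $1-1/p$ for every $m>p$. One proxy attains all three rates, and its only input besides the data is the confidence level. When the fourth moment is finite and the ratio is bounded, it attains the parametric rate. The same construction gives confidence intervals that are valid in finite samples for every innovation law.

Our method combines ideas from several areas. We eliminate the unknown noise by a cross-convolution identity, a device from blind channel identification \citep{XLTK95}. We then pass from fractional moments to the first moment by analytic continuation. Complex analysis was combined with linear programming to estimate functionals of a mixing distribution, for a known mixing kernel, by \citet{MS13}, \citet{PSW17} and \citet{PW19}; see also \citet{DT19} on stable extrapolation. \citet{GLL22} used analyticity for deconvolution with unknown noise, where the rates are logarithmic. Mellin transform methods for multiplicative noise have been developed for a known noise law \citep{BG20} and for the case of an auxiliary noise sample \citep{JS26}. We have neither. To our knowledge, the three rates above are new, as is the fact that misspecified predictors can be compared faster than a heavy-tailed mean can be estimated.

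The rest of the paper is organized as follows. Section \ref{sec2} reduces forecast comparison to the estimation of ratios. Section \ref{sec3} constructs the proxy and bounds its deviation. Section \ref{sec4} gives the matching lower bounds. Section \ref{sec5} treats misspecified GARCH predictors, and Section \ref{sec6} discusses limitations. The proofs are in the appendix.

\section{Evaluation of volatility forecasts under heavy tails}\label{sec2}

\subsection{Optimally scaled losses}\label{sec2.1}

Let $X_1,\dots,X_T$ be returns with conditional variances $\sigma_t^2>0$, and let $h_{jt}>0$, $j\in[M]$, be predictors of $\sigma_t^2$. For a positive sequence $y$, write $\|y\|_m=(T^{-1}\sum_t y_t^m)^{1/m}$ and $\|y\|_\infty=\max_t y_t$. With $\ql(\sigma^2,h)=\sigma^2/h-\log(\sigma^2/h)-1$, the optimally scaled loss of predictor $j$ is
\begin{equation}\label{eq:R}
\cR_j:=\min_{\beta>0}\frac1T\sum_{t=1}^T\ql(\sigma_t^2,\beta h_{jt})
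=\log\Big(\frac1T\sum_{t=1}^T\frac{\sigma_t^2}{h_{jt}}\Big)-\frac1T\sum_{t=1}^T\log\frac{\sigma_t^2}{h_{jt}}.
\end{equation}
This is the loss that we would compute if the volatility were observed. It vanishes exactly when $h_{jt}$ is proportional to $\sigma_t^2$.

Put $h_t=\min_j h_{jt}$, $\theta_t=\sigma_t^2/h_t$ and $q_{jt}=h_t/h_{jt}\in(0,1]$. Then
\begin{equation}\label{eq:rho}
\cR_j-\cR_k=\log\frac{\rho_j}{\rho_k}+\frac1T\sum_{t=1}^T\log\frac{h_{jt}}{h_{kt}},
\qquad\text{where}\quad \rho_j:=\frac{\sum_t q_{jt}\theta_t}{\sum_t\theta_t}.
\end{equation}
The last sum in the first formula is observed, so only the ratios $\rho_j$ have to be estimated.

The same reduction applies to MSE. After optimal scaling, MSE ranks the predictors by $\sum_t\sigma_t^2h_{jt}/(\sum_t h_{jt}^2)^{1/2}$. If we take $h_t=1/\max_k h_{kt}$ and $q_{jt}=h_th_{jt}$, this quantity is proportional to $\rho_j/\|h_j\|_2$. We therefore study $\rho_j$ for general $h_t$ and general weights $q_{jt}\in[0,1]$.

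\subsection{The limit of a single clipping level}

To see the difficulty, let the squared innovation $\xi$ be Pareto with mean one and index $p\in(1,2)$. For large $\tau$,
\[
\EE\min(\theta\xi,\tau)=\theta\,\{1-c_p(\theta/\tau)^{p-1}\}.
\]
The relative bias depends on $\theta$, so it does not cancel in the ratio $\rho_j$. The standard error of a clipped average is of order $\tau^{1-p/2}T^{-1/2}$, and balancing the two terms gives $T^{-(1-1/p)}$.

However, $\EE\min(\theta\xi,\tau)/\tau$ is a function of $\theta/\tau$ alone, and it is the same function at every date. Low clipping levels, where the noise is small, therefore carry information about the bias at high levels. The next section extracts this information without a model for $\xi$.

\section{Robust volatility proxies from all clipping levels}\label{sec3}

\subsection{Problem setup}

\begin{assumption}\label{as1}
There is a filtration $(\cF_t)$ such that $X_t=\sigma_te_t$. The quantities $\sigma_t>0$, $h_t>0$ and $q_{jt}\in[0,1]$ are $\cF_{t-1}$-measurable. The innovation $e_t$ is $\cF_t$-measurable and independent of $\cF_{t-1}$, has mean zero and variance one, and has the same law for all $t$.
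\end{assumption}

We observe $q_{jt}$, $h_t$ and
\[
Z_t:=X_t^2/h_t=\theta_t\xi_t,\qquad \xi_t:=e_t^2 .
\]
The filtration may contain unobserved variables. Thus the assumption covers GARCH, stochastic volatility and structural breaks. Write $\xi$ for a generic copy of $\xi_t$, and let $\phi(s)=\EE\xi^s$ be its Mellin transform.

\begin{assumption}\label{as2}
For some $p\in(1,2)$ and $\kappa\ge1$, we have $\PP(\xi>x)\le\kappa x^{-p}$ for all $x>0$.
\end{assumption}

The volatility enters our bounds only through the event
\[
\cB:=\{\|\theta\|_1\ge 1/K,\ \ \|\theta\|_m\le K\},\qquad K\ge1,\quad m\in[1,\infty].
\]
We bound the probability that $\cB$ occurs and the proxy is inaccurate. Adding $\PP(\cB^c)$ gives an unconditional bound. For $z>0$, set
\[
\eps:=\sqrt{\frac{z+\log(18MT^3)}{T}},\qquad L:=\log(1/\eps).
\]

\subsection{The cross-clipping proxy}

Let $\ell(y)=\min(y,1)$ and $\psi(y)=\EE\,\ell(y\xi)$. Our starting point is the identity
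\begin{equation}\label{eq:cross}
\sum_{t,t'}(q_{jt}-q_{jt'})\,\psi(\theta_t\theta_{t'}/\tau)=0\qquad\text{for all }\tau>0 .
\end{equation}
It holds by antisymmetry, whatever $\psi$ is. In this sum we replace $\psi(\theta_t\,\cdot)$ by the observable $\ell(Z_t\,\cdot)$, and we treat $\theta_{t'}$ as the unknown. Letting the unknown be a probability vector makes the equations linear.

Let $\cT$ and $\cV$ consist of the points of the grid $\{e^{i/T}:i\in\mathbb Z\}$ in $[T^{-1},T]$ and in $[T^{-3},2T]$, respectively. A \emph{candidate} is a family $w=(w_t)_{t\in[T]}$ of probability vectors on $\cV$. Define
\[
\|w\|_m=\Big\{\frac1T\sum_{t}\sum_{v\in\cV}w_t(v)v^m\Big\}^{1/m},\qquad
\rho_j(w)=\frac{\sum_tq_{jt}\sum_vw_t(v)v}{\sum_t\sum_vw_t(v)v},
\]
and let $\|w\|_\infty$ be the largest $v$ with positive weight. With $\hat s(\tau)^2=T^{-1}\sum_t\ell(Z_t/\tau)^2$, put
\begin{align*}
\hat D_j(\tau;w)&=\frac1{T^2}\sum_{t,t'}(q_{jt}-q_{jt'})\sum_{v}w_{t'}(v)\,\ell(vZ_t/\tau),\\
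S(\tau;w)&=\frac1T\sum_{t'}\sum_vw_{t'}(v)\,\hat s(\tau/v).
\end{align*}
Let $\cS$ be the polytope of candidates that satisfy
\begin{equation}\label{eq:S}
1\le\|w\|_1\le2,\qquad |\hat D_j(\tau;w)|\le6\eps\,S(\tau;w)+5\eps^2\quad\text{for all }j\in[M],\ \tau\in\cT .
\end{equation}

We choose the candidate with the lightest tail. Suppose that $L\ge1$. Let $\hat m$ be the largest $m'\in\{T/i:i=0,\dots,T\}$, with $T/0=\infty$, for which $\min_{w\in\cS}\|w\|_{m'}\le2L$. Let $\hat w$ minimize $\|w\|_{\hat m}$ over $\cS$, with ties broken lexicographically. If $\cS$ is empty, let each $\hat w_t$ be the point mass at $1$. The \emph{cross-clipping proxy} is
\begin{equation}\label{eq:proxy}
\hat\sigma_t^2:=h_t\sum_{v\in\cV}\hat w_t(v)\,v .
\end{equation}
Computing it requires polynomially many linear programs, each with $O(T^2\log T)$ variables. It uses none of $p,\kappa,m,K$. Substituting $\hat\sigma_t^2$ for $\sigma_t^2$ in $\rho_j$ gives $\rho_j(\hat w)$.

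\subsection{Average deviation of the proxy}

Write $\err=\max_{j\in[M]}|\rho_j(\hat w)-\rho_j|$. Our first theorem holds uniformly over all innovation laws with the given tail bound.

\begin{thm}\label{thm1}
Let Assumptions \ref{as1} and \ref{as2} hold, and let $m\in(p,\infty]$. Put $\gamma=(m-1)/(m-p/2)$, with $\gamma=1$ if $m=\infty$. For every $\eta>0$ there is $\eps_0=\eps_0(p,\kappa,m,K,\eta)>0$ such that, whenever $\eps\le\eps_0$,
\[
\PP\Big(\cB\cap\Big\{\err>\eps^{\,\gamma-(2/p-1+\eta)/\log L}\Big\}\Big)\le e^{-z}.
\]
\end{thm}

\begin{rem}
The exponent $\gamma$ increases from $2-2/p$, the exponent for a heavy-tailed mean, to $1$ as $m$ increases from $p$ to $\infty$. For tail index three, the rate improves from $T^{-1/3}$ to $T^{-6/13+o(1)}$ when $m=4$, and to $T^{-1/2+o(1)}$ when $m=\infty$. The number of predictors enters only through $\log M$.
\end{rem}

\begin{rem}\label{rem:p1}
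Markov's inequality gives the tail bound with $p=\kappa=1$ for every innovation law. The proof also covers this case, with $\eps_0$ depending in addition on $\EE|e_t|$. Hence, when $m=\infty$, \emph{a finite variance of the innovations already yields the rate $\eps^{1-o(1)}$}. Under this condition alone, averages of squared returns may converge arbitrarily slowly.
\end{rem}

\begin{rem}
The mechanism is as follows. The constraints \eqref{eq:S} force a certain entire function $F$ to satisfy $|F\phi|\lesssim\eps$, up to lower-order factors, on the line $\re s=p/2$. This is the line on which $\xi^s$ is on the verge of having finite variance. The error in $\rho_j$ is proportional to $F(1)$. Since $\phi$ is bounded and analytic in a strip, it cannot decay faster than doubly exponentially on average. So $F$ itself is small on a segment of length about $\log L$, and harmonic measure carries this bound to $s=1$. The continuation involves the moments of $\theta$ and needs no further moments of $\xi$.
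\end{rem}

For common innovation laws $\phi$ decays at most exponentially, and the proxy benefits from this automatically.

\begin{thm}\label{thm2}
Let Assumption \ref{as1} hold and let $m=\infty$. In each case below there are $C$ and $\eps_0>0$, depending only on $K$ and the constants named in that case, such that $\PP(\cB\cap\{\err>x\})\le e^{-z}$ whenever $\eps\le\eps_0$.
\begin{enumerate}
\item[(a)] If $\EE\xi^2\le\kappa$, we may take $x=C\eps$.
\item[(b)] Suppose that Assumption \ref{as2} holds with constants $p,\kappa$, and that for some $a\ge0$ and $b>0$,
\begin{equation}\label{eq:mellin}
|\phi(y+iu)|\ge b\,(1+|u|)^{-1/b}e^{-\pi a|u|/2}\qquad\text{for all }y\in[1/2,1],\ u\in\mathbb R.
\end{equation}
Then we may take $x=C\eps L^{a(1-p/2)}$.
\item[(c)] If $e_t$ is standardized Student with $\nu\in(2,4)$ degrees of freedom, we may take $x=C\eps L^{2-\nu/2}$.
\end{enumerate}
\end{thm}

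\begin{rem}
Part (a) gives the parametric rate of \citet{WAZ21} for the scale-free comparison, with no smoothness term and with feedback from returns to volatility. In part (c), the bound has the order of the stochastic error from clipping at level $L^2$, and there is no additional bias term. Pareto squared innovations satisfy \eqref{eq:mellin} with $a=0$, so for them the deviation is $O(\eps)$ despite the infinite fourth moment.
\end{rem}

The polytope also yields simultaneous confidence intervals. Given $m$ and $K$, let $I_j$ be the range of $\rho_j(w)$ over $\{w\in\cS:\|w\|_m\le2K^2\}$, enlarged by $2/T$ at each end.

\begin{thm}\label{thm3}
Under Assumption \ref{as1} alone, for all $z>0$, $m\in[1,\infty]$ and $T\ge2K$,
\[
\PP\big(\cB\cap\{\rho_j\notin I_j\text{ for some }j\}\big)\le e^{-z}.
\]
Under the conditions of Theorem \ref{thm1} or \ref{thm2}, outside the same exceptional event, on $\cB$ each $I_j$ has length at most $4/T$ plus twice the bound in that theorem.
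\end{thm}

We now return to QL, with $h_t$ and $q_{jt}$ as in \eqref{eq:rho}. Let $\hat\cR_j$ be \eqref{eq:R} evaluated at the proxy \eqref{eq:proxy}, and let
\[
\cA:=\Big\{\min_j\|\sigma^2/h_j\|_1\ge1/K,\ \ \big\|\max_j\sigma^2/h_j\big\|_m\le K\Big\}\subset\cB .
\]

\begin{cor}\label{cor1}
Let $x$ be the bound in Theorem \ref{thm1} or \ref{thm2}, and suppose that $x\le1/(2K^2)$. Then
\[
\PP\Big(\cA\cap\Big\{\max_{j,k}\big|(\hat\cR_j-\hat\cR_k)-(\cR_j-\cR_k)\big|>4K^2x\Big\}\Big)\le e^{-z}.
\]
In particular, outside this event, on $\cA$ every pair of predictors whose losses differ by more than $4K^2x$ is ranked correctly.
\end{cor}

\section{Minimax deviation of forecast comparison}\label{sec4}

We next show that no procedure, whether or not it uses a proxy, improves on these rates. Take $M=2$ and $\Delta=\cR_2-\cR_1$. For a class of innovation laws, let $\fM$ be the infimum of all $x$ for which some estimator $\hat\Delta$, based on the returns and the predictors, satisfies
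\[
\PP\big(\cA\cap\{|\hat\Delta-\Delta|>x\}\big)\le e^{-z}
\]
in every model that obeys Assumption \ref{as1} with an innovation law in the class.

\begin{thm}\label{thm4}
Fix $K\ge3$, $\kappa>1$ and $p\in(1,2)$. Let $z\ge3$ and $z/T\to0$.
\begin{enumerate}
\item[(i)] For the class in Assumption \ref{as2} and $p<m<\infty$,
\[
\fM=(z/T)^{\frac{m-1}{2m-p}+o(1)}.
\]
\item[(ii)] For the class in Assumption \ref{as2} and $m=\infty$,
\[
\fM=\sqrt{\frac zT}\,\exp\bigg\{\Big(\frac1p-\frac12+o(1)\Big)\frac{\log(T/z)}{\log\log(T/z)}\bigg\}.
\]
\item[(iii)] For standardized Student innovations with $\nu\in(2,4)$, $m=\infty$ and $z\ge\log T$,
\[
\fM\asymp\sqrt{z/T}\,\{\log(T/z)\}^{2-\nu/2}.
\]
\end{enumerate}
The estimator $\hat\cR_2-\hat\cR_1$ attains all three rates.
\end{thm}

\begin{rem}
The lower bounds use deterministic predictors, a volatility path that is independent of the innovations, and an innovation law that is known to the statistician. So, to the precision stated, neither feedback nor ignorance of the innovation law costs anything. Parts (ii) and (iii) also show that the exact order $\sqrt{z/T}$ is in general out of reach without a fourth moment.
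\end{rem}

Our last theorem shows that the two structural features used above are both needed.

\begin{thm}\label{thm5}
In the setting of Theorem \ref{thm4}(ii), we have $\fM\ge c\,(z/T)^{1-1/p}$ for some $c>0$ after either of the following changes.
\begin{enumerate}
\item[(a)] The innovations are independent and satisfy Assumption \ref{as2}, but their law may depend on $t$.
\item[(b)] The target $\Delta$ is replaced by the unscaled difference $T^{-1}\sum_t\{\ql(\sigma_t^2,h_{2t})-\ql(\sigma_t^2,h_{1t})\}$.
\end{enumerate}
\end{thm}

Thus heavy tails make it hard to learn the overall level of volatility. They cost much less in learning which predictor better tracks its movements.

\section{An example: misspecified GARCH predictors}\label{sec5}

Suppose that $\sigma_t^2=\omega+\alpha X_{t-1}^2+\lambda\sigma_{t-1}^2$, with positive parameters and standardized Student innovations with three degrees of freedom. Consider predictors
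\[
h_{jt}=\omega_j+\alpha_jX_{t-1}^2+\lambda_jh_{j,t-1},\qquad \omega_j,\alpha_j>0,\quad \lambda\le\lambda_j<1 .
\]
None of them needs to be correct. Induction on $t$ gives
\[
\sigma_t^2/h_{jt}\le\max\{\omega/\omega_j,\ \alpha/\alpha_j,\ \sigma_0^2/h_{j0}\}\qquad\text{for all }t .
\]
Hence the upper bound in $\cA$ holds surely with $m=\infty$, given fixed initial values and a large enough $K$. If $\alpha+\lambda<1$, the ergodic theorem shows that the lower bound in $\cA$ holds with probability tending to one, again for large enough $K$.

Take $M$ fixed and $z=\log T$. By Theorem \ref{thm2}(c) and Corollary \ref{cor1}, all differences of optimally scaled QL losses are recovered within $O(T^{-1/2}\log T)$ with probability tending to one. The proxy uses neither the GARCH equation nor the Student law. Here the volatility is not smooth, it depends on past returns, and the fourth moment is infinite.

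\section{Discussions}\label{sec6}

We have determined how accurately volatility predictors can be compared when returns have no fourth moment. With a common innovation law, the polynomial rate is governed by the tail of the forecast ratios as well as the tail of the returns. For bounded ratios, the tail of the returns affects only lower-order factors.

Several limitations remain. Unlike \citet{WAZ21}, we assume identically distributed innovations, and our guarantees concern scale-free comparisons. Theorem \ref{thm5} shows that neither restriction can simply be removed. The proxy depends on the predictors being compared, and it is not meant to estimate the volatility at a single date. Our constants are conservative, and we have not studied the method numerically, so the sample size at which it overtakes clipping is unknown. It would be useful to find the second-order term for finite $m$, and the rates for innovation laws that drift slowly over time.

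\appendix
\section{Proofs}

Throughout, $r=p/2$. The letters $c$ and $C$ denote positive constants that depend only on the fixed parameters of the statement being proved. We use $T^{-1}\le\eps^2$ without comment. In particular, small $\eps$ forces large $T$.

\subsection{Upper bounds}

Define $D_j(\tau;w)$ for all $\tau>0$ in the same way as $\hat D_j(\tau;w)$, but with $\psi(v\theta_t/\tau)$ in place of $\ell(vZ_t/\tau)$. Let
\[
F_j(s;w)=\frac1{T^2}\sum_{t,t'}(q_{jt}-q_{jt'})\sum_vw_{t'}(v)\,(v\theta_t)^s,\qquad s\in\mathbb C .
\]
We drop $j$ and $w$ when they are fixed. The function $F$ is entire, and
\begin{equation}\label{eq:F}
F(1)=\|\theta\|_1\|w\|_1\{\rho_j-\rho_j(w)\},\qquad |F(y+iu)|\le\|\theta\|_y^y\,\|w\|_y^y\quad(y>0).
\end{equation}
So on $\cB$ we have $|\rho_j(w)-\rho_j|\le K|F(1)|$ for every $w\in\cS$.

For $0<\re s<1$ and $x\ge0$ we have $\int_0^\infty\ell(x/\tau)\tau^{s-1}d\tau=x^s/\{s(1-s)\}$. Fubini's theorem then gives
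\begin{equation}\label{eq:MT}
\int_0^\infty D(\tau)\,\tau^{s-1}d\tau=\frac{F(s)\phi(s)}{s(1-s)},\qquad 0<\re s<1 .
\end{equation}
We also note that $0\le\psi(y)\le\min(y,1)$ and $|\psi(y)-\psi(y')|\le|\log(y/y')|$.

\begin{lem}\label{lem1}
Let Assumption \ref{as1} hold and let $T\ge2K$. There is an event $\cE$ with $\PP(\cE)\ge1-e^{-z}$ such that the following hold on $\cE\cap\cB$.
\begin{enumerate}
\item[(i)] Some $w^\circ\in\cS$ satisfies $\|w^\circ\|_m\le2K^2$ and $\max_j|\rho_j(w^\circ)-\rho_j|\le2/T$.
\item[(ii)] If Assumption \ref{as2} holds and $m\ge p$, then every $w\in\cS$ satisfies
\[
|D_j(\tau;w)|\le C(\eps\tau^{-r}+\eps^2)\qquad\text{for all }j\in[M],\ \tau\in[T^{-1},T].
\]
The same is true with $p=\kappa=1$, and with $p=2$ if $\EE\xi^2\le\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem1}}]
\emph{Concentration.} Let $Y_t\in[0,1]$ be adapted, and put $\mu_t=\EE(Y_t\mid\cF_{t-1})$. We use the inequality $e^{x-x^2}\le1+x$ for $x\ge-1/2$, as in \citet{CMS07}. It shows that $\exp\sum_{t\le n}\{\lambda(Y_t-\mu_t)-\lambda^2Y_t^2\}$ is a supermartingale for $|\lambda|\le1/2$. Apply Markov's inequality for $\lambda=\pm2^{-i}$, $i\in[T]$. With probability at least $1-2Te^{-T\eps^2}$, for every $\varsigma\in[0,1]$ with $\varsigma^2\ge T^{-1}\sum_tY_t^2$,
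\begin{equation}\label{eq:EB}
\Big|\frac1T\sum_t(Y_t-\mu_t)\Big|\le\min_{i\in[T]}\,(2^{-i}\varsigma^2+2^i\eps^2)\le3\eps\varsigma+2\eps^2 .
\end{equation}
For the last step, take $i=1$ if $\varsigma\le2\eps$, and take $2^{-i}\in[\eps/\varsigma,2\eps/\varsigma]$ otherwise.

Set $q_{0t}=1$. We apply \eqref{eq:EB} with $\varsigma=\hat s(\tau)$ to $Y_t=q_{jt}\ell(Z_t/\tau)$ for $0\le j\le M$, and to $Y_t=\ell(Z_t/\tau)^2$. We do this for each grid point $\tau$ in $[T^{-2}/2,T^4]$. There are at most $3T^2$ such points, and they include all ratios of a point of $\cT$ to a point of $\cV$. Let $\cE$ be the event that all these bounds hold. Its complement has probability at most $2T\cdot3T^2(M+2)e^{-T\eps^2}\le e^{-z}$.

Let $N_j(\tau)=T^{-1}\sum_tq_{jt}\{\ell(Z_t/\tau)-\psi(\theta_t/\tau)\}$. Then
\[
\hat D_j(\tau;w)-D_j(\tau;w)=\frac1T\sum_{t'}\sum_vw_{t'}(v)\{N_j(\tau/v)-q_{jt'}N_0(\tau/v)\}.
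\]
Therefore, on $\cE$, for all candidates $w$ and all $\tau\in\cT$,
\begin{equation}\label{eq:DD}
|\hat D_j(\tau;w)-D_j(\tau;w)|\le6\eps S(\tau;w)+4\eps^2 .
\end{equation}

\emph{Part (i).} Let $\tilde\theta_t=\theta_t/\|\theta\|_1$, which is at most $T$. Let $v_t$ be the smallest point of $\cV$ with $v_t\ge\tilde\theta_t$, and let $w_t^\circ$ be the point mass at $v_t$. Then $\tilde\theta_t\le v_t\le e^{1/T}\max(\tilde\theta_t,T^{-3})$. It follows that
\[
1\le\|w^\circ\|_1\le2,\qquad \|w^\circ\|_m\le2\|\tilde\theta\|_m\le2K^2,\qquad \frac1T\sum_t(v_t-\tilde\theta_t)\le\frac2T .
\]
The last bound gives $|\rho_j(w^\circ)-\rho_j|\le2/T$.

By \eqref{eq:cross}, $D_j(\tau;w^\circ)$ would vanish if each $v_{t'}$ were replaced by $\tilde\theta_{t'}$. For $\tau\in\cT$ and every $t'$, we claim that
\[
\frac1T\sum_t\big|\psi(v_{t'}\theta_t/\tau)-\psi(\tilde\theta_{t'}\theta_t/\tau)\big|\le\frac1T .
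\]
If $\tilde\theta_{t'}\ge T^{-3}$, this follows from the Lipschitz property of $\psi$ in $\log y$. Otherwise the left side is at most $v_{t'}\|\theta\|_1/\tau\le2K/T^2\le1/T$. Hence $|D_j(\tau;w^\circ)|\le\eps^2$, and \eqref{eq:DD} shows that $w^\circ\in\cS$.

\emph{Part (ii).} For $p<2$,
\[
\EE\,\ell(y\xi)^2=\int_0^12x\,\PP(y\xi>x)\,dx\le\frac{2\kappa}{2-p}\,y^p .
\]
For $p=2$ the left side is at most $\kappa y^2$. Since $\|\theta\|_p\le K$, the bound \eqref{eq:EB} for $Y_t=\ell(Z_t/\tau)^2$ gives $\hat s(\tau)^2\le C\tau^{-p}+3\eps\hat s(\tau)+2\eps^2$. Thus $\hat s(\tau)\le C\tau^{-r}+5\eps$. As $\|w\|_r\le\|w\|_1\le2$, we obtain $S(\tau;w)\le C\tau^{-r}+5\eps$.

For $w\in\cS$, \eqref{eq:S} and \eqref{eq:DD} give $|D_j(\tau;w)|\le12\eps S(\tau;w)+9\eps^2$. This proves the claim on $\cT$. It extends to $[T^{-1},T]$ because $D_j$ is $1$-Lipschitz in $\log\tau$.
\end{proof}

\begin{lem}\label{lem2}
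Let Assumptions \ref{as1} and \ref{as2} hold, or let Assumption \ref{as1} hold and put $p=\kappa=1$. Suppose that $m\ge p$, $T\ge2K$ and $L\ge1$. On $\cE\cap\cB$, every $w\in\cS$ satisfies
\begin{align}
|D(\tau)|&\le C\|w\|_p^p\,\eps\,\tau^{-r}&&\text{for all }\tau>0,\label{eq:Dall}\\
|F(r+iu)\phi(r+iu)|&\le C\|w\|_p^p\,\eps L\,(1+|u|)^2&&\text{for all }u\in\mathbb R.\label{eq:Fphi}
\end{align}
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem2}}]
Let $\tau_*=\eps^{-1/r}$, which lies in $[1,T]$. For $\tau\in[T^{-1},\tau_*]$ we have $\eps^2\le\eps\tau^{-r}$, so Lemma \ref{lem1}(ii) gives $|D(\tau)|\le C\eps\tau^{-r}$. For $\tau<T^{-1}$ we have $|D(\tau)|\le1\le\eps\tau^{-r}$.

Now let $\tau\ge\tau_*$, and suppose first that $p>1$. We have $0\le y-\psi(y)=\EE(y\xi-1)_+\le\kappa y^p/(p-1)$. Hence
\begin{equation}\label{eq:bias}
|\tau D(\tau)-F(1)|\le C\|w\|_p^p\,\tau^{1-p}.
\end{equation}
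Use this at both $\tau$ and $\tau_*$, and note that $\tau_*^{1-p}=\eps\tau_*^{1-r}$. We obtain
\begin{equation}\label{eq:Dtail}
|D(\tau)|\le C\|w\|_p^p\,\eps\,\tau_*^{1-r}/\tau\qquad(\tau\ge\tau_*).
\end{equation}
If $p=1$, then $\eps\tau_*^{1-r}=1$, and \eqref{eq:Dtail} follows directly from $\psi(y)\le y$. This proves \eqref{eq:Dall}.

Finally, split $\int_0^\infty|D(\tau)|\tau^{r-1}d\tau$ at $1/\tau_*$ and $\tau_*$. Use $|D|\le1$, \eqref{eq:Dall} and \eqref{eq:Dtail} on the three pieces, in that order. The integral is then at most $C\|w\|_p^p\eps L$, and \eqref{eq:MT} gives \eqref{eq:Fphi}.
\end{proof}

The next lemma is a classical type of estimate for bounded analytic functions. We prove it because the constant in the exponent matters.

\begin{lem}\label{lem3}
Let $\varphi$ be analytic on the strip $|\re s-r|<b/2$, with $|\varphi|\le1$ and $\varphi(r)\ne0$. Then, for a universal constant $C$ and all $U>0$,
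\[
\int_{-U}^U\log\frac1{|\varphi(r+iu)|}\,du\le Cb\,e^{\pi U/b}\log\frac1{|\varphi(r)|}.
\]
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem3}}]
The map $s\mapsto\tanh\{\pi(s-r)/(2ib)\}$ sends the strip conformally onto the unit disc. It sends $r+iu$ to $x=\tanh(y/2)$, where $y=\pi u/b$. On the disc, the Blaschke factorization gives
\[
-\log|\varphi(x)|=H(x)+\sum_kG(x,a_k),\qquad G(x,a)=\log\Big|\frac{1-\bar ax}{x-a}\Big|,
\]
where $H\ge0$ is harmonic and the $a_k$ are the zeros. It suffices to bound the integral of each term over $|y|\le Y:=\pi U/b$ by $Ce^Y$ times its value at $0$.

For $H$ this follows from Harnack's inequality $H(x)\le e^{|y|}H(0)$. For a zero $a$, write $|a|=\tanh(y_0/2)$ and $g(y)=\log\coth(|y|/2)$. Then
\[
G(x,a)\le G(|x|,|a|)=g(|y|-y_0),\qquad G(0,a)=g(y_0)\ge2e^{-y_0}.
\]
We claim that $\int_0^Yg(y-y_0)\,dy\le Ce^{Y-y_0}$. If $y_0\le Y+1$, this holds because $g$ is integrable on $\mathbb R$. Otherwise it holds because $g(y)\le3e^{-|y|}$ for $|y|\ge1$. The lemma follows.
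\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Work on $\cE\cap\cB$. Let $m_0=T/\lceil T/m\rceil\le m$, with $m_0=\infty$ if $m=\infty$. For small $\eps$ we have $m_0>p$, $K^2\le L$ and $T\ge2K$. By Lemma \ref{lem1}(i), $\|w^\circ\|_{m_0}\le2L$. Hence $\hat m\ge m_0$ and $\|\hat w\|_{m_0}\le2L$. We prove the bound for every $w\in\cS$ with $\|w\|_{m_0}\le2L$.

Fix $b<p$. Assumption \ref{as2} implies that $\phi$ is analytic on $|\re s-r|<b/2$ and is bounded there by a constant $B\ge1$. If $p>1$, apply H\"older's inequality to $\EE\xi=1$, interpolating between the moments of order $r$ and $(1+p)/2$. This gives $\phi(r)\ge c$. If $p=1$, then $\phi(r)=\EE|e_t|>0$. Put
\[
V(u)=\log\frac{B}{|\phi(r+iu)|}\ge0,\qquad U=\frac b\pi\log\frac{L}{(\log L)^2}.
\]
Lemma \ref{lem3} and \eqref{eq:Fphi} give
\begin{equation}\label{eq:V}
\int_{-U}^UV(u)\,du\le\frac{CL}{(\log L)^2},\qquad \log|F(r+iu)|\le-L+C\log L+V(u)\quad(|u|\le U).
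\end{equation}

By \eqref{eq:F}, the function $\tilde F(s)=(2KL)^{-s}F(s)$ is bounded by $1$ on the strip $r\le\re s\le m_0$. When $m_0=\infty$, this strip is a half-plane. Let $\varpi$ be its harmonic measure at the point $1$, restricted to the left edge and parametrized by $u$. The total mass of $\varpi$ is $(m_0-1)/(m_0-r)\ge\gamma-C/T$, with value $1$ for the half-plane.

By monotonicity of harmonic measure in the domain, the density of $\varpi$ is at most the half-plane Poisson kernel $(1-r)/[\pi\{(1-r)^2+u^2\}]$. In particular, the density is bounded, and
\[
\varpi([-U,U])\ge\gamma-\frac CT-\frac{2(1-r)}{\pi U}.
\]
The function $\log|\tilde F|$ is subharmonic and nonpositive. So its value at $1$ is at most its integral over any part of the boundary against harmonic measure \citep[Chapter 4]{Ran95}. Since $|\tilde F|\le|F|$ on the left edge, \eqref{eq:V} yields
\begin{align*}
\log|F(1)|&\le\log(2KL)+\int_{-U}^U\log|F(r+iu)|\,\varpi(du)\\
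&\le-\gamma L+\frac{(2-p)L}{b\log\{L/(\log L)^2\}}+\frac{CL}{(\log L)^2}.
\end{align*}
Choose $b$ so that $(2-p)/b\le2/p-1+\eta/2$. For small $\eps$ this gives
\[
K|F(1)|\le\exp\{-\gamma L+(2/p-1+\eta)L/\log L\},
\]
which is the stated bound. The argument includes the case $p=1$ of Remark \ref{rem:p1}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
Work on $\cE\cap\cB$. For small $\eps$, Lemma \ref{lem1}(i) gives $\hat m=\infty$ and $\|\hat w\|_\infty\le2K^2$. We treat any $w\in\cS$ with $\|w\|_\infty\le2K^2$. By \eqref{eq:F}, $|F(s)|\le K_1^{\re s}$ for $\re s>0$, where $K_1=2K^3$.

\emph{Part (a).} Lemma \ref{lem1}(ii) with $p=2$ gives $|D(1/\eps)|\le C\eps^2$. Since $0\le y-\psi(y)\le\kappa y^2$, the bound \eqref{eq:bias} holds with $p=2$. Taking $\tau=1/\eps$ there gives $|F(1)|\le C\eps$.

\emph{Part (b).} Fix an integer $k\ge4+a+1/b$, and define
\[
\Lambda=e^2K_1(1+aL)^a,\qquad G(s)=\Lambda^{1-s}\,\Gamma(1+as)\,s^{-k}.
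\]
Write $\int_{(y)}$ for the integral upward along $\re s=y$. We may assume $L\ge2$. The residue theorem gives
\begin{equation}\label{eq:res}
\Gamma(1+a)F(1)=\frac1{2\pi i}\int_{(r)}\frac{F(s)G(s)}{1-s}\,ds-\frac1{2\pi i}\int_{(L)}\frac{F(s)G(s)}{1-s}\,ds .
\end{equation}
On $\re s=L$ we have $|\Gamma(1+as)|\le\Gamma(1+aL)\le(1+aL)^{aL}$. So the second term is at most $C\Lambda e^{-2L}\le C\eps$ in modulus.

By \eqref{eq:MT} and Fubini's theorem, the first term equals $\int_0^\infty D(\tau)g(\tau)\,d\tau/\tau$, where
\[
g(\tau)=\frac1{2\pi i}\int_{(r)}\frac{s\,G(s)}{\phi(s)}\,\tau^s\,ds .
\]
By \eqref{eq:mellin} and Stirling's formula, $sG(s)/\phi(s)$ is analytic on $1/2\le\re s\le1$ and is bounded there by $C\Lambda^{1-\re s}|s|^{-2}$. Moving the contour to either edge of this strip gives
\[
|g(\tau)|\le C\Lambda\min\{(\tau/\Lambda)^{1/2},\ \tau/\Lambda\}.
\]
Since $1/2<r<1$, \eqref{eq:Dall} now bounds the first term of \eqref{eq:res} by $C\eps\Lambda^{1-r}$. Hence $|F(1)|\le C\eps L^{a(1-p/2)}$.

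\emph{Part (c).} With $p=\nu/2$, Assumption \ref{as2} holds, and
\[
\phi(s)=(\nu-2)^s\,\frac{\Gamma(1/2+s)\,\Gamma(p-s)}{\Gamma(1/2)\,\Gamma(p)} .
\]
This function has no zeros. By Stirling's formula, $|\phi(y+iu)|\asymp(1+|u|)^{p-1/2}e^{-\pi|u|}$ uniformly for $y\in[1/2,1]$. So part (b) applies with $a=2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}}]
Coverage on $\cE\cap\cB$ is Lemma \ref{lem1}(i). The two preceding proofs apply to every $w\in\cS$ with $\|w\|_m\le2K^2$, which gives the bound on the length.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor1}}]
On $\cA$ we have $\rho_j=\|\sigma^2/h_j\|_1/\|\theta\|_1\ge K^{-2}$. If $\err\le x\le1/(2K^2)$, then $|\log\rho_j(\hat w)-\log\rho_j|\le2K^2x$ for all $j$. Now apply \eqref{eq:rho} to both $\sigma^2$ and $\hat\sigma^2$.
\end{proof}

\subsection{Lower bounds}

In this subsection $\beps=\sqrt{z/T}\to0$ and $\bar L=\log(1/\beps)$. Innovations have independent symmetric signs, so only their squares carry information. We use two standard facts \citep[Chapter 2]{Tsy09}. The Kullback--Leibler divergence is at most the $\chi^2$ divergence. The two error probabilities of any test between $P$ and $P'$ sum to at least $\frac12e^{-\mathrm{KL}(P,P')}$.

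All constructions use the following design. Let $h_{1t}=1$ for all $t$. Let $h_{2t}=1$ at even dates and $h_{2t}=2$ at odd dates. At even dates let $\sigma_t^2=1$. At the $n_1=\lceil T/2\rceil$ odd dates, draw $\sigma_t^2$ independently from a prior, before time $1$ and independently of the innovations. Let $\bar\sigma$ be the average of $\sigma_t^2$ over the odd dates. In this design $\min_j\|\sigma^2/h_j\|_1\ge1/3\ge1/K$, so $\cA$ reduces to $\|\sigma^2\|_m\le K$.

\begin{lem}\label{lem4}
Consider two hypotheses, labelled $\pm$, in this design. Let $P_\pm$ be the laws of $X_t^2$ at an odd date, and suppose that the laws at even dates agree. Assume that $\chi^2(P_+,P_-)\le\beps^2/4$ and that the prior means differ by $\delta>0$. Assume also that under each hypothesis, with probability at least $1-e^{-z}$, the event $\cA$ holds and $\bar\sigma$ is within $\delta/4$ of the prior mean. Then $\fM\ge c\delta$.
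\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem4}}]
With $\varrho=(T-n_1)/n_1\in[1/2,1]$, \eqref{eq:rho} gives
\[
\Delta=\log\frac{\varrho+\bar\sigma/2}{\varrho+\bar\sigma}+\frac{n_1}{T}\log2 .
\]
On $\cA$ we have $\bar\sigma\le2K$. On $[0,2K]$ the derivative of $\Delta$ in $\bar\sigma$ is at most $-c_1$, for some $c_1=c_1(K)>0$. So an estimator with deviation less than $c_1\delta/4$ yields a test whose error probabilities sum to at most $4e^{-z}$. The observations are independent under each hypothesis, and the total Kullback--Leibler divergence is at most $T\beps^2/4=z/4$. Thus $4e^{-z}\ge\frac12e^{-z/4}$, which is false for $z\ge3$.
\end{proof}

For $m=\infty$ we build the priors as follows. Let $f$ be the density of $\log\xi$. Let $\Pi_0$ be a probability measure on $(-\infty,1]$. Let $\mu$ be a real signed measure on the same set, with total mass zero and total variation $\|\mu\|\le1$. Denote its positive and negative parts by $\mu_\pm$. Draw $\log\sigma_t^2$ from
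\[
\Pi_\pm=(1-\|\mu\|/2)\,\Pi_0+\mu_\pm .
\]
Then $\sigma_t^2\le e<K$, so $\cA$ holds surely. Moreover,
\begin{equation}\label{eq:prior}
\delta=\int e^x\mu(dx),\qquad \chi^2(P_+,P_-)\le2\int\frac{(\mu*f)^2}{\Pi_0*f}\,dx .
\end{equation}
If $\delta/\beps\to\infty$, Hoeffding's inequality gives the concentration of $\bar\sigma$ that Lemma \ref{lem4} requires.

\begin{proof}[{\bf Proof of Theorem \ref{thm4}}]
If $z\ge\log T$, then $\eps\asymp\beps$. Otherwise $\bar L\asymp\log T$. In both cases $\beps\le\eps\le C\beps\bar L^{1/2}$. The three upper bounds therefore follow from Corollary \ref{cor1}. It remains to prove the lower bounds.

\medskip
\noindent\emph{Part (i).} Let $\xi$ be Pareto, with $\PP(\xi>x)=(x_0/x)^p$ for $x\ge x_0=(p-1)/p$. It has mean one and satisfies Assumption \ref{as2}. Define $R$ by $R^{p-2m}=\beps^2/4$, and put $\alpha=R^{-m}$. Under the first hypothesis, $\sigma_t^2=1$ at odd dates. Under the second, $\sigma_t^2=R$ with probability $\alpha$ and $\sigma_t^2=1$ otherwise.

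The law of $R\xi$ is the law of $\xi$ conditioned on $\xi>Rx_0$, an event of probability $R^{-p}$. Hence $\chi^2(P_+,P_-)=\alpha^2(R^p-1)\le\beps^2/4$.

Let $N$ count the dates with $\sigma_t^2=R$. Since $n_1\alpha/z\ge R^{m-p}/8\to\infty$, Chernoff's bound gives $|N-n_1\alpha|\le n_1\alpha/4$ with probability at least $1-e^{-z}$. On this event $\|\sigma^2\|_m^m\le1+5/4\le K^m$. So Lemma \ref{lem4} applies with
\[
\delta=\alpha(R-1)\asymp R^{1-m}\asymp(z/T)^{(m-1)/(2m-p)} .
\]

\medskip
\noindent\emph{Part (ii).} Fix a small $\eta>0$. Put $p_1=p+4\eta$ and $r_1=p/2+\eta<1$. In this part the constants may depend on $\eta$.

\emph{Step 1: an innovation law whose Mellin transform decays as fast as Lemma \ref{lem3} allows.} For $\lambda\in(0,1)$, let
\[
\hat g(s)=\exp[-\lambda\cos\{2\pi(s-p/4)/p_1\}].
\]
For $y\in(-\eta,p/2+\eta)$ we have $|\hat g(y+iu)|=\exp\{-\lambda c_y\cosh(2\pi u/p_1)\}$, where $c_y=\cos\{2\pi(y-p/4)/p_1\}>0$. Hence, on this strip, $\hat g(s)=\int e^{sx}g(x)\,dx$ for a real function $g$.

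Let $s=y+iu$ with $y\in(-2\eta,p+2\eta)$. Parseval's identity gives
\[
\int e^{sx}g(x)^2dx=\frac1{2\pi}\int\hat g(s/2+it)\,\hat g(s/2-it)\,dt .
\]
By the addition formula for $\cosh$,
\begin{equation}\label{eq:g2}
\Big|\int e^{sx}g(x)^2dx\Big|\le\frac1{2\pi}\int\exp\{-2\lambda c_{y/2}\cosh(\pi u/p_1)\cosh(2\pi t/p_1)\}\,dt ,
\end{equation}
with equality when $u=0$.

Let $Y$ have density proportional to $g^2$. For $u=0$, the right side of \eqref{eq:g2} is asymptotic to $p_1\log(1/\lambda)/(2\pi^2)$ as $\lambda\to0$, whatever the value of $y$. Thus $\EE e^Y\to1$ and $\EE e^{pY}\to1$. Let $Y'$ have density proportional to $f_1(x)=\min\{e^{2\eta x},e^{-(p+2\eta)x}\}$, and let $J$ be Bernoulli with mean $\lambda$. Take $Y,Y',J$ independent and set
\[
\xi=e^{Y+JY'}/\EE e^{Y+JY'} .
\]
Fix $\lambda$ so small that $\EE\xi^p\le\kappa$. Then Assumption \ref{as2} holds. Since $\log f_1$ is Lipschitz, the density of $\log\xi$ satisfies $f\ge cf_1$. Together with \eqref{eq:g2}, this gives
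\begin{equation}\label{eq:noise}
\frac1{f(x)}\le C(e^{-2\eta x}+e^{2r_1x}),\qquad |\phi(y+iu)|\le C\exp(-ce^{\pi|u|/p_1})\quad\text{for }y\in\{-\eta,r_1\}.
\end{equation}

\emph{Step 2: a function that is nearly extremal for the harmonic measure bound.} For a large integer $N$, let
\[
\Psi(u)=\frac{u^{2N}}{1+u^{2N}}-\frac{\eta u^2}{1+u^2}.
\]
Then $\sup\Psi<1$ and $\Psi(0)=0$, and $\Psi(u)<0$ for $0<|u|\le1-\eta$. By partial fractions, there is a real rational function $\Omega$ with $\re\Omega(iu)=\Psi(u)$ that is bounded at infinity and has all its poles in the open left half-plane. We have $\Omega(0)=0$. For large $N$, the Poisson formula gives
\[
\Omega'(0)=\frac1\pi\int\frac{\Psi(u)}{u^2}\,du\ge\frac2\pi-2\eta>0 .
\]
There is $\eta'>0$ such that
\begin{equation}\label{eq:Om}
\re\Omega\le1\ \text{ on }\{\re\zeta\ge-\eta'\},\qquad
\re\Omega(y+iu)\le0\ \text{ for }-\eta'\le y\le0,\ |u|\le1-\eta .
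\end{equation}
The first bound follows from the maximum principle and uniform continuity. The second holds near the origin because $\re\Omega'>0$ there, and it holds elsewhere by continuity.

\emph{Step 3: the priors.} For a small constant $c_0>0$, put
\[
U=\frac{(1+\eta)p_1}{(1-\eta)\pi}\log\bar L,\qquad
F(s)=c_0\,\beps\,\frac{s}{(s+1)^3}\exp\Big\{\bar L\,\Omega\Big(\frac{s-r_1}{U}\Big)\Big\}.
\]
For large $U$, the first bound in \eqref{eq:Om} shows that $F$ is analytic on $\re s\ge-1/2$ and satisfies $|F(s)|\le Cc_0(1+|s|)^{-2}$ there. By Laplace inversion and shifting the contour, $F(s)=\int e^{sx}\mu(x)\,dx$. Here $\mu$ is real, vanishes for $x>0$, and satisfies $|\mu(x)|\le Cc_0e^{x/2}$. So $\|\mu\|\le1$ for small $c_0$, and $\mu$ has total mass $F(0)=0$.

Consider $s=y+iu$ with $y\in\{-\eta,r_1\}$. If $|u|\le(1-\eta)U$, the second bound in \eqref{eq:Om} gives $|F(s)|\le Cc_0\beps(1+|u|)^{-2}$. If $|u|>(1-\eta)U$, then \eqref{eq:noise} gives $|\phi(s)|\le C\exp(-c\bar L^{1+\eta})\le\beps$. In both cases $|F(s)\phi(s)|\le Cc_0\beps(1+|u|)^{-2}$.

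Take $\Pi_0$ to be the point mass at $0$. By \eqref{eq:prior}, \eqref{eq:noise} and Plancherel's theorem,
\[
\chi^2(P_+,P_-)\le C\sum_{y\in\{-\eta,r_1\}}\int|F(y+iu)\phi(y+iu)|^2du\le Cc_0^2\beps^2 ,
\]
which is at most $\beps^2/4$ for small $c_0$. The separation is
\[
\delta=F(1)=\beps\exp\bigg[\Big\{\Omega'(0)(1-r_1)\frac{(1-\eta)\pi}{(1+\eta)p_1}+o(1)\Big\}\frac{\bar L}{\log\bar L}\bigg].
\]
As $\eta\to0$, the lower limit of the constant in braces is at least $(2-p)/p$. Since $\bar L=\frac12\log(T/z)$, Lemma \ref{lem4} proves (ii).

\medskip
\noindent\emph{Part (iii).} Let $p=\nu/2$ and $Y=\xi/(\nu-2+\xi)$. Then $Y$ has the $\mathrm{Beta}(1/2,p)$ law, and $\PP(1-Y\le x)\asymp x^p$ on $(0,1]$. For a large integer $k$, define a polynomial $Q_0$ of degree $n=2(k-1)$ by
\[
Q_0(\cos^2\vartheta)=\Big(\frac{\sin k\vartheta}{k\sin\vartheta}\Big)^4 .
\]
On $[0,1]$ it satisfies $0\le Q_0(y)\le\min[1,\{k^2(1-y)\}^{-2}]$. Also $Q_0(y)\ge(2/\pi)^4$ when $1-y\le k^{-2}$. Since $p<2$ and $\xi=(\nu-2)Y/(1-Y)$, it follows that
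\[
\EE Q_0(Y)^2\le\EE Q_0(Y)\le Ck^{-2p},\qquad \EE\{\xi Q_0(Y)\}\ge ck^{2-2p}.
\]
Put $Q(y)=k^p\{Q_0(y)-\EE Q_0(Y)\}=\sum_{j=0}^na_jy^j$. Then
\[
\EE Q(Y)=0,\qquad \EE Q(Y)^2\le C,\qquad \EE\{\xi Q(Y)\}\ge ck^{2-p}.
\]
Because $|Q|\le k^p$ on $[0,1]$, its coefficients satisfy $\max_j|a_j|\le C^k$.

Write $(x)_j=x(x+1)\cdots(x+j-1)$. The beta integral gives
\begin{equation}\label{eq:beta}
\EE\{\xi^sQ(Y)\}=\phi(s)A(s),\qquad A(s)=\sum_{j=0}^na_j\frac{(1/2+s)_j}{(1/2+p)_j}.
\end{equation}
In particular $A(0)=0$ and $A(1)\ge ck^{2-p}$.

Let $\Pi_0$ be the law of the average of $n$ independent uniform variables on $[-1,1]$. Its Laplace transform is $W(s)=\{\sinh(s/n)/(s/n)\}^n$. For $0\le x\le n$, the function $(s+x)\sinh(s/n)/(s/n)$ is the transform of a signed measure on $[-1/n,1/n]$ with total variation at most $n+x\le2n$. Hence $A(s)W(s)$ is the transform of a signed measure $\mu_0$ on $[-1,1]$ with total mass zero and
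\[
\|\mu_0\|\le\sum_{j=0}^n|a_j|\frac{(2n)^j}{j!}\le C_1^k .
\]
Take $k=\lfloor\bar L/\log C_1\rfloor$, where we may assume $C_1\ge e$. Let $\mu=c_0\beps\mu_0$ with $c_0\le1$. Then $\|\mu\|\le1$.

Let $\tilde Q(x)$ be the value of $Q(Y)$ when $\log\xi=x$. By \eqref{eq:beta} and uniqueness of Fourier transforms, $\mu_0*f=\Pi_0*(f\tilde Q)$. The Cauchy--Schwarz inequality gives
\[
\{\Pi_0*(f\tilde Q)\}^2\le(\Pi_0*f)\,\{\Pi_0*(f\tilde Q^2)\}.
\]
So \eqref{eq:prior} yields $\chi^2(P_+,P_-)\le2c_0^2\beps^2\,\EE Q(Y)^2\le\beps^2/4$ for small $c_0$. Finally, $W(1)\ge1$, so
\[
\delta=c_0\beps A(1)W(1)\ge c\,\beps\bar L^{2-p}.
\]
Lemma \ref{lem4} completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm5}}]
We adapt the usual two-point argument for a heavy-tailed mean \citep{DLLO16}. Let $P_-$ be the Pareto law from the proof of Theorem \ref{thm4}(i), and let $\xi\sim P_-$. Define $R$ by $R^{-p}=\beps^2/4$, and define $P_+$ by
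\[
\frac{dP_+}{dP_-}(x)=\frac{1+\mathbf 1\{x>Rx_0\}}{1+R^{-p}} .
\]
Then $\chi^2(P_+,P_-)\le R^{-p}=\beps^2/4$. The mean of $P_+$ is $1+\delta$, where
\[
\delta=\frac{R^{-p}(R-1)}{1+R^{-p}}\asymp(z/T)^{1-1/p}.
\]
So $P_+$ is the law of $(1+\delta)\xi'$ for a variable $\xi'$ with mean one. Since $2x_0^p\le1$, this variable satisfies Assumption \ref{as2}.

For (a), let the volatility and the squared innovation at odd dates be $(1,\xi)$ under one hypothesis and $(1+\delta,\xi')$ under the other. Use $(1,\xi)$ at even dates under both. Lemma \ref{lem4} gives the claim.

For (b), keep the same predictors, and use $(1,\xi)$ at all dates under one hypothesis and $(1+\delta,\xi')$ at all dates under the other. Both models satisfy Assumption \ref{as1}, and $\cA$ holds surely. The unscaled loss difference changes by $n_1\delta/(2T)\ge\delta/4$, while the total Kullback--Leibler divergence is at most $z/4$. The testing argument in the proof of Lemma \ref{lem4} gives the claim.
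\end{proof}

\end{document}
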